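\documentclass[oneside]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\F}{{\mathcal F}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ddb}{{\rm i}\partial\bar\partial}

\begin{document}

\title[FOLIATIONS WITH POSITIVE NORMAL BUNDLE]
{A SHORT PROOF OF BRUNELLA'S THEOREM ON CODIMENSION ONE FOLIATIONS
WITH POSITIVE NORMAL BUNDLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Brunella's nonexistence theorem for Levi-flat hypersurfaces
from a Hodge index inequality and a maximum principle, without
pseudoconvexity or vanishing theorems. The same proof applies to every
compact invariant set.
\end{abstract}

\maketitle

\section{Introduction}

Consider a codimension one holomorphic foliation $\F$ on a complex
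manifold $X$ of dimension $n$. A question going back to \cite{CLS} asks
when a leaf can stay in a compact set which avoids the singularities.
Lins Neto \cite{Lin} showed that this never happens on ${\mathbb C}P^n$,
$n\ge 3$. Brunella \cite{Br1} conjectured that the obstruction is the
ampleness of the {\it normal bundle} $N_\F$, the line bundle which
equals $TX/T\F$ off the singular set, and he proved the following.

\begin{theorem}[Brunella]\label{thm1}
Let $M$ be a closed $C^{2,\alpha}$ real hypersurface, $\alpha>0$, in a
compact connected K\"ahler manifold $X$ of dimension $n\ge 3$. If $M$ is
invariant by a codimension one holomorphic foliation $\F$ defined on a
neighbourhood $U$ of $M$, then no hermitian metric on $N_\F$ has
positive curvature on $U$.
\end{theorem}

Such a foliation has no singular point on $M$ (see Remark \ref{rem1}).
Hence Theorem \ref{thm1} is the case $K=M$ of the next statement, which
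is the one we shall prove.

\begin{theorem}\label{thm2}
Let $X$ be a compact connected K\"ahler manifold of dimension $n\ge 3$,
let $\F$ be a nonsingular codimension one holomorphic foliation on an
open set $U\subset X$, and let $K\subset U$ be a nonempty compact union
of leaves. Then no hermitian metric on $N_\F$ has a curvature which is
positive on $T_p\F$ for every $p\in K$.
\end{theorem}

The earlier proofs of Theorem \ref{thm1} that we know all go through the
function theory of $X\setminus M$. In \cite{Br1}, local plurisubharmonic
functions are glued to show that $X\setminus M$ is strongly
pseudoconvex. The Grauert-Riemenschneider theorem and Serre duality then
give $H^2_{\rm cpt}(X\setminus M,{\mathcal O})=0$. Together with the
topological triviality of $N_\F\vert_M$ and Hodge symmetry, this yields
a potential for the curvature near $M$, against the maximum principle.
The convexity step was extended to arbitrary compact invariant sets in
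\cite[Prop. 3.1]{Br2}. The results of Ohsawa \cite{Ohs} and of Biard and
Iordan \cite{BI} on smooth Levi-flat hypersurfaces rest, like
\cite{Siu}, on the $\bar\partial$-equation in the complement; about
\cite{Bri} see Section 4. Brunella's conjecture was proved by Adachi and
Brinkschulte \cite{AB}, and again in \cite{ABB}. These two papers also
start from pseudoconvexity, and they add $L^2$ theory on complete
K\"ahler manifolds.

The proof below does not look at the complement. Instead of a potential
for the curvature $\omega$, we seek a solution of one scalar equation
along the leaves,
$$\ddb f\wedge\kappa^{n-2}=\omega^2\wedge\kappa^{n-3},$$
where $\kappa$ is a K\"ahler form on $X$. An index inequality and the
Riesz representation theorem give a solution in the Sobolev space
$W^{1,2}$ (Section 2), and this regularity is enough for the maximum
principle (Section 3). The tools are Hodge theory on the compact
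manifold $X$ \cite[Ch. VI]{Dem} and two textbook local estimates. We
need no glueing, no vanishing theorem, and no information on the
regularity or the topology of $K$. In particular, the theorem of
\cite{AB} follows with no further work (Section 4).

Two of the ingredients have precedents. Inequalities like Lemma
\ref{lemma1} form the archimedean part of the arithmetic Hodge index
problem \cite{Kun}; we include a proof and claim no novelty for it. The
idea of confronting the Hodge-Riemann relations with the vanishing
self-intersection of nonclosed directed currents is due, on surfaces, to
Forn\ae ss and Sibony \cite{FS}.

\section{Solvability along the leaves}

Let $X$, $U$, $\F$ be as in Theorem \ref{thm2}, and fix a K\"ahler form
$\kappa$ on $X$. In a foliated chart we use coordinates
$(z,w)\in{\mathbb C}^{n-1}\times{\mathbb C}$, the plaques being
$\{w=const\}$. The leafwise Laplacian $\Delta_\F$ is defined by
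$$\ddb g\wedge\kappa^{n-2}=(\Delta_\F\, g)\,\kappa^{n-1}
\qquad\text{on the leaves.}$$
On each plaque it is elliptic, and symmetric with respect to
$\kappa^{n-1}$. Hence, in the chart, it is symmetric with respect to the
volume form $\mu=\ii\, dw\wedge d\bar w\wedge\kappa^{n-1}$.

\begin{proposition}\label{prop1}
Let $\gamma$ be a smooth real $(1,1)$-form on $X$, and define $h\in
C^\infty(U)$ by $\ddb\gamma\wedge\kappa^{n-3}=h\,\kappa^{n-1}$ on the
leaves. Then there is a real function $f\in W^{1,2}(X)$ such that
$\Delta_\F f=h$ on $U$, in the sense of distributions.
\end{proposition}

For smooth real $(1,1)$-forms $S,S'$ on $X$, set
$$q(S,S')=\int_X S\wedge\ddb S'\wedge\kappa^{n-3}
=-\int_X \ii\,\partial S\wedge\bar\partial S'\wedge\kappa^{n-3}.$$
By Stokes' theorem, $q$ is a real symmetric bilinear form.

\begin{lemma}\label{lemma1}
If $\partial\bar\partial S\wedge\kappa^{n-2}=0$, then $q(S,S)\ge 0$.
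\end{lemma}

\begin{proof}
The $(n,n-1)$-form $\partial S\wedge\kappa^{n-2}$ is
$\bar\partial$-closed. It is also $\partial$-exact, hence orthogonal to
the harmonic forms, since $X$ is K\"ahler. By the Hodge decomposition it
equals $\bar\partial\tau$, with $\bar\partial^*\tau=0$. Being of type
$(n,n-2)$, $\tau$ can be written as $\sigma\wedge\kappa^{n-2}$, where
the $(2,0)$-form $\sigma$ is a constant multiple of $*\tau$. As
$\bar\partial^*=-*\partial\,*$, we have $\partial\sigma=0$.

Thus $P=\partial S-d\sigma$ has type $(2,1)$, and it is primitive:
$P\wedge\kappa^{n-2}=0$. For such a form the pointwise Hodge-Riemann
relation reads
$$-\ii\,P\wedge\overline P\wedge\kappa^{n-3}\ge 0 .$$
Expand and integrate over $X$. The three terms containing $d\sigma$ or
$d\bar\sigma$ are exact, because for reasons of type we may replace in
them $\partial S$ and $\bar\partial S$ by $dS$. The remaining term gives
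$q(S,S)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Let $H$ be the Hilbert space of real $W^{1,2}$ functions on $X$ with
mean zero, with the Dirichlet product $\langle u,v\rangle=\int_X
\ii\,\partial u\wedge\bar\partial v\wedge\kappa^{n-1}$. For every $S$,
the form $\ddb S\wedge\kappa^{n-2}$ has integral zero, so the ordinary
Poisson equation
$$\ddb v_S\wedge\kappa^{n-1}=\ddb S\wedge\kappa^{n-2}$$
has a unique smooth solution $v_S\in H$. It satisfies
\begin{equation}\label{eq1}
\int_X u\,\ddb S\wedge\kappa^{n-2}=-\langle u,v_S\rangle
\qquad\text{for all } u\in H .
\end{equation}
Set $b(S,S')=q(S,S')+\langle v_S,v_{S'}\rangle$. By (\ref{eq1}) and
Lemma \ref{lemma1},
$$b(S,S)=q(S-v_S\kappa,\,S-v_S\kappa)\ge 0,$$
so $b$ obeys the Cauchy-Schwarz inequality.

Call a smooth real $(1,1)$-form $T$ {\it directed} if it has compact
support in $U$ and is of the form $g\,\ii\,dw\wedge d\bar w$ in foliated
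charts. Then $T\wedge\partial\bar\partial T=0$, as both factors contain
$dw$. Hence $q(T,T)=0$, that is $b(T,T)=\|v_T\|^2$, and therefore
$$\vert q(\gamma,T)\vert
=\vert b(\gamma,T)-\langle v_\gamma,v_T\rangle\vert
\le\big(b(\gamma,\gamma)^{1/2}+\|v_\gamma\|\big)\,\|v_T\| .$$
So $v_T\mapsto -q(\gamma,T)$ is a well defined bounded linear form on a
subspace of $H$. By the Riesz theorem it equals $\langle f,v_T\rangle$
for some $f\in H$. In view of (\ref{eq1}), this means
$$\int_X f\,\ddb T\wedge\kappa^{n-2}
=\int_X T\wedge\ddb\gamma\wedge\kappa^{n-3}$$
for every directed $T$. Taking $T=g\,\ii\,dw\wedge d\bar w$, with $g$ a
test function in a foliated chart, we obtain $\int f\,(\Delta_\F\,
g)\,\mu=\int hg\,\mu$, as required.
\end{proof}

\section{Conclusion of the proof}

A smooth function cannot satisfy $\Delta_\F f>0$ on $K$, as one sees at
a maximum point of $f\vert_K$. This remains true in $W^{1,2}$, because
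the transversals have real dimension two. We use two standard facts.
\begin{enumerate}
\item[(i)] On a ball $B'$, an $L^2$ weak solution $f$ of a second order
linear elliptic equation with smooth coefficients and smooth right hand
side is smooth. On $B\Subset B'$ it satisfies $\vert f\vert\le
C(1+\|f\|_{L^2(B')})$, where $C$ depends only on $B$, $B'$, the
ellipticity constant and bounds for the data (Weyl's lemma and
\cite[Th. 9.20]{GT}).
\item[(ii)] If $G$ is of class $W^{1,2}$ on a domain of ${\mathbb R}^2$,
then $e^{a\vert G\vert}$ is locally integrable for every $a>0$
(Trudinger's inequality \cite[Th. 7.15]{GT}).
\end{enumerate}

\begin{lemma}\label{lemma2}
Let $K$ be as in Theorem \ref{thm2}, and let $h\in C^\infty(U)$ be
positive on $K$. Then $\Delta_\F f=h$ has no real solution $f\in
W^{1,2}(U)$.
\end{lemma}

\begin{proof}
Suppose that $f$ is a solution. Shrinking $U$, we may assume $h\ge c>0$.
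Cover $K$ by finitely many foliated charts $U_j\simeq B\times D$ (a ball
times a disc), whose coordinates extend to a neighbourhood of the
closure of a larger box $B'\times D'\Subset U$.

Test the equation on products $g_1(z)g_2(w)$, with $g_1$ in a countable
dense set: we see that $f$ is a weak solution on almost every plaque. By
(i), it is smooth on these plaques and
$$\sup_B\vert f(\cdot,w)\vert\le C(1+G(w)),\qquad
G(w)=\|f(\cdot,w)\|_{L^2(B')}.$$
Since $\vert\nabla G(w)\vert\le\|\nabla_w f(\cdot,w)\|_{L^2(B')}$, we
have $G\in W^{1,2}(D')$. By (ii), $e^{A\vert f\vert}$ is integrable on
$\bigcup U_j$ for every $A>0$.

Let $K_\varepsilon$ be the open $\varepsilon$-neighbourhood of $K$, and
for small $\varepsilon$ set
$$I(\varepsilon)=\int_{K_\varepsilon}e^{Af}\kappa^n<\infty .$$
Choose test functions $\chi_j\ge 0$ on $U_j$ with $\sum\chi_j=1$ near
$K$, and let $E_j$ be the union of the plaques of $U_j$ which meet
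$K_\varepsilon\cap\{\chi_j>0\}$. Each of these lies within
$O(\varepsilon)$ of a plaque which meets $K$, and which is thus
contained in $K$. Hence $E_j\subset K_{\lambda\varepsilon}$, for a fixed
$\lambda>1$ and all small $\varepsilon$. On almost every plaque we have
$\Delta_\F\, e^{Af}\ge cA\,e^{Af}$. Integrating by parts plaque by
plaque, with $\mu_j$ the form $\mu$ of the chart $U_j$, we get
$$cA\int_{E_j}\chi_j\,e^{Af}\mu_j\le
\int_{E_j}(\Delta_\F\,\chi_j)\,e^{Af}\mu_j .$$
As $\mu_j$ is comparable to $\kappa^n$, summing over $j$ gives
$A\,I(\varepsilon)\le C'I(\lambda\varepsilon)$, with $C'$ independent of
$A$ and $\varepsilon$.

Take $A=C'\lambda^{4n+1}$. By iteration,
$I(\varepsilon)=O(\varepsilon^{4n+1})$, and so
$$\Big(\int_{K_\varepsilon}\kappa^n\Big)^2\le
I(\varepsilon)\int_{K_\varepsilon}e^{-Af}\kappa^n
=O(\varepsilon^{4n+1}).$$
But $K_\varepsilon$ contains a ball of radius $\varepsilon$, so the left
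hand side is at least a constant times $\varepsilon^{4n}$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that such a metric exists. By $C^2$ approximation near $K$ we
may take it smooth. In a foliated chart its curvature is $\omega=\ddb
u$, where $u=\log\|dw\|^2$ is computed with the dual metric. A change of
chart adds to $u$ a function of $w$ alone. Hence the restrictions of
$\partial u$ to the leaves do not depend on the chart (they express
Bott's partial connection). Extend them to $TX$ by orthogonal projection
onto $T\F$, and multiply by a cut-off function equal to $1$ near $K$.
This gives a smooth $(1,0)$-form $\beta$ on $X$.

Set $\gamma=-\ii\,\beta\wedge\bar\beta$. On the leaves, near $K$,
$$\ddb\gamma=\partial\bar\partial(\partial u\wedge\bar\partial u)
=-\partial\bar\partial u\wedge\partial\bar\partial u=\omega^2 .$$
Since $\omega^2\wedge\kappa^{n-3}$ is a positive volume form on the
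leaves in $K$, the function $h$ of Proposition \ref{prop1} is positive
on $K$. That Proposition now contradicts Lemma \ref{lemma2}.
\end{proof}

\begin{remark}\label{rem1}
{\rm The absence of singular points on $M$, in Theorem \ref{thm1}, is
noted without proof in \cite{Br1}. Here is a verification. The singular
set $Z$ has dimension at most $n-2$, so $M\setminus Z$ is dense in $M$
and $M$ is Levi-flat. Near $p\in M$, in suitable coordinates, $M$ is
then a disjoint union of holomorphic graphs $L_t=\{w=\varphi_t(z)\}$,
depending continuously on a real parameter, with $p\in L_0$. Let
$a\,dw+\sum b_k\,dz_k$ define $\F$, with zero set $Z$. On $L_t$ we have
$b_k=-a\,\partial\varphi_t/\partial z_k$, so $L_t\cap\{a=0\}\subset Z$.
In particular $a\not\equiv 0$ on $L_0$. If $a(p)=0$, then by Hurwitz's
theorem $a$ has zeros on $L_t$ for all small $t$. These zero sets have
dimension $n-2$, so each contains a nonempty open subset of $Z$. This is
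impossible, as they are disjoint and uncountably many. Thus $p\notin
Z$.}
\end{remark}

\section{Further remarks}

Theorem \ref{thm2} contains Brunella's conjecture, that is, the main
theorem of \cite{AB}. Indeed, let $\F$ be a singular codimension one
foliation with ample normal bundle on a compact connected manifold $X$
of dimension $n\ge 3$. Then $X$ is K\"ahler. If the closure $K$ of a
leaf missed $Sing(\F)$, Theorem \ref{thm2} would fail for $U=X\setminus
Sing(\F)$.

The curvature entered only through the inequality
$\omega^2\wedge\kappa^{n-3}>0$ on the leaves in $K$. So it is enough
that $\omega$ be semipositive of rank at least two along these leaves, a
condition considered in \cite{Ohs}. On the other hand, we did use that
$\F$ is defined on an open set. The argument, as it stands, does not
cover the smooth Levi-flat hypersurfaces of \cite{BI}, whose foliation
need not extend.

The hypothesis $n\ge 3$ is needed to define $q$, and the compact
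K\"ahler hypothesis is used in Section 2. Some global assumption on $X$
is necessary, as is shown by a construction familiar from Hilbert
modular cusps and from \cite{OT}.

\begin{example}
{\rm Take a totally real cubic field, and let $\Gamma$ be the group of
maps $x\mapsto ex+a$, with $e$ a totally positive unit and $a$ an
integer of the field. Through the three real embeddings, $\Gamma$ acts
on the points $(z_1,z_2,w)$ of ${\mathbb H}\times{\mathbb
H}\times{\mathbb C}$, where ${\mathbb H}$ is the upper half plane. Put
$y_k={\rm Im}\,z_k$. The integers act on the real parts as a lattice of
${\mathbb R}^3$, and by Dirichlet's theorem the units act on $(\log
y_1,\log y_2)$ as a lattice of ${\mathbb R}^2$. So the quotient is a
noncompact complex threefold, in which $\{{\rm Im}\,w=0\}$ defines a
compact hypersurface $M$, invariant by the foliation $dw=0$.

Since the units in $\Gamma$ have norm one, the formula
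$$\log\|dw\|^2=-2\log(y_1y_2)+(y_1y_2\,{\rm Im}\,w)^2$$
defines a metric on the conormal bundle of the quotient foliation. At
the points of $M$ the curvature of the normal bundle is
$$\frac{\ii\,dz_1\wedge d\bar z_1}{2y_1^2}
+\frac{\ii\,dz_2\wedge d\bar z_2}{2y_2^2}
+\frac{(y_1y_2)^2}{2}\,\ii\,dw\wedge d\bar w ,$$
and so it is positive on a neighbourhood of $M$.}
\end{example}

This example is at variance with \cite[Th. 1.1]{Bri} as stated, where no
assumption is made on the ambient manifold beyond $n\ge 3$. Sections 2
and 3 depend neither on that statement nor on the example.

\end{document}
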